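\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dg}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Ew}{\mathbf{E}}
\newcommand{\Pw}{\mathbf{P}}

\begin{document}

\title{Oil and water dynamics fixates on every graph:\\ sharp moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{oil and water} model, a vertex holding particles of both types sends one of each type to independent random neighbors. Candellero, Stauffer and Taggi proved that on vertex-transitive graphs the system fixates at every finite density. We show that their theorem holds on \emph{every} infinite connected locally finite graph, and we determine how far the assumption of finite density can be relaxed. Let $p$ be the initial number of oil-water pairs at a vertex. An i.i.d.\ configuration fixates on all graphs if and only if $\E p^{5/3}<\infty$. On a vertex-transitive graph of polynomial growth of degree $d$ it fixates if and only if $\E p^{d/(d+2)}<\infty$. On all other vertex-transitive graphs the critical exponent is $1$. One of our tools is a comparison between the number of firings and the solution of a semilinear equation. It also yields the scaling limit and the spherical shape conjectured by Candellero, Ganguly, Hoffman and Levine for a point source in $\Z^d$.
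\end{abstract}

\section{Introduction}

\emph{Oil and water} is a system of two species of particles on a graph $G=(V,E)$. In this paper every graph is simple, infinite, connected and locally finite, and $\dg_x$ is the degree of $x$. Initially a vertex $x$ holds $\eta^o(x)$ oils and $\eta^w(x)$ waters. The vectors $(\eta^o(x),\eta^w(x))$ are i.i.d., with an arbitrary law $\nu$ on $\N^2$. We write
\[
p(x):=\eta^o(x)\wedge\eta^w(x),\qquad D(x):=\eta^o(x)-\eta^w(x)
\]
for the number of \emph{pairs} and the \emph{imbalance} at $x$, and omit $x$ when only their law matters.

The vertices carry independent Poisson clocks of rate one. When its clock rings, a vertex holding both species \emph{fires}: one oil and one water move to independent, uniformly chosen neighbors. Let $m(x)$ be the total number of firings at $x$. The function $m$ is called the \emph{odometer}. The system \emph{fixates} if $m$ is finite everywhere, and otherwise it is \emph{active}.

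Candellero, Stauffer and Taggi \cite{CST} proved almost sure fixation under two assumptions: $G$ is vertex-transitive, and $\eta^o(x),\eta^w(x)$ are independent with a common law of finite mean $\mu/2$. Our first result removes the assumption on the graph and identifies exactly the laws for which this is possible.

\begin{Theorem}\label{thm:all}
Oil and water fixates almost surely on every graph if and only if $\E p^{5/3}<\infty$. More precisely:
\begin{enumerate}[(i)]
\item There is an absolute constant $C$ such that, if $r\ge1$ satisfies $\P(|D|\le r)\ge\frac12$, then on every graph
\[
\E\, m(x)\le C\,\dg_x\bigl(r^2+(\E p)^2+\E p^{5/3}\bigr)\qquad\text{for all }x\in V.
\]
\item If $\E p^{5/3}=\infty$, there is a tree on which the system is almost surely active.
\item There is a tree of maximal degree $17$ on which the system is almost surely active whenever $\E p^{\alpha}=\infty$ for some $\alpha<5/3$.
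\end{enumerate}
\end{Theorem}

For the initial configurations of \cite{CST} we have $\P(p\ge n)\le(\mu/2n)^2$, so $\E p^{5/3}\le C(1+\mu^{5/3})$. Hence \emph{the theorem of \cite{CST} holds on every graph}, even with unbounded degrees, and in the quantitative form $\E\, m(x)\le C\dg_x(1+\mu^2)$.

On vertex-transitive graphs heavier tails are allowed. Let $B_r$ be the ball of radius $r$ around a fixed vertex $o$, and let $\varrho(n):=\min\{r\ge1:|B_r|\ge n\}$. By the theorems of Gromov and Trofimov \cite[Section 5]{Woess}, either $|B_r|\asymp r^d$ for an integer $d\geq 1$, and we say that $G$ has polynomial growth of degree $d$, or $\varrho(n)=n^{o(1)}$.

\begin{Theorem}\label{thm:transitive}
Let $G$ be vertex-transitive. The following hold almost surely.
\begin{enumerate}[(i)]
\item If $G$ has polynomial growth of degree $d$, the system fixates when $\E p^{d/(d+2)}<\infty$ and is active otherwise.
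\item If $G$ is nonamenable, the system fixates when $\E p<\infty$ and is active otherwise.
\item In the remaining case, the system fixates when $\E p<\infty$ and is active when $\E[p/\varrho(p)^2]=\infty$. In particular it is active if $\E p^\alpha=\infty$ for some $\alpha<1$.
\end{enumerate}
\end{Theorem}

Thus there is a transition between fixation and activity, governed by the tail of $\nu$. For example, take independent oils and waters on $\Z^d$, both with tail of order $n^{-a}$. The system then fixates if and only if $a>d/(2d+4)$. In Theorems~\ref{thm:all}(iii) and~\ref{thm:transitive}(iii) we find the critical exponent, but not a necessary and sufficient condition.

Our method also applies to a point source. In the next statement $|\cdot|$ is the Euclidean norm.

\begin{Theorem}\label{thm:shape}
Let $d\ge1$ and $\sigma=\sqrt{(2d-1)/\pi}$. The equation $-\Delta\Psi+\sigma\sqrt\Psi=\delta_0$ on $\R^d$ has a unique nonnegative, integrable, compactly supported distributional solution. It is radial, and positive exactly on an open ball, of radius $r_d$ say. Let $m_n$ be the odometer on $\Z^d$ started from $n$ pairs at the origin and no other particle, with the same instructions (see Section~\ref{sec:graphical}) for all $n$. Put $R=n^{1/(d+2)}$. Almost surely, for every $\eps\in(0,1)$,
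\[
R^{-4}m_n(\lfloor R\xi\rfloor)\longrightarrow 2d\,\Psi(\xi)
\]
uniformly on $\{|\xi|\ge\eps\}$ (on all of $\R$ if $d=1$), and for all large $n$
\[
\{x\in\Z^d:|x|\le(1-\eps)r_dR\}\subset\{m_n>0\}\subset\{x\in\Z^d:|x|\le(1+\eps)r_dR\}.
\]
\end{Theorem}

\subsection{Related models and earlier work}

Bond and Levine \cite{BL} introduced oil and water as an Abelian network with two types of particles. Candellero, Ganguly, Hoffman and Levine \cite{CGHL} studied the point source on $\Z$ and proved that the maximum of the odometer has order $n^{4/3}$. They conjectured that a scaling limit exists, and showed that it must then be $\frac1{72\pi}((18\pi)^{1/3}-|\xi|)_+^4$, which is our $2\Psi$. For $d\ge2$ they predicted the exponents, the form of the limiting equation and the spherical shape. Theorem~\ref{thm:shape} confirms these predictions. The semilinear equation used throughout this paper is a version of theirs on a general graph. As far as we know, the theorem of \cite{CST} was the strongest result on fixation. Its proof finds a contradiction from the assumption of activity, and gives no bound on $m$.

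Activated random walks and stochastic sandpiles have a phase transition in the density \cite{RS}. So does the divisible sandpile, for which Levine, Murugan, Peres and Ugurcan \cite{LMPU} treated vertex-transitive graphs by conservation of density. Bou-Rabee, Peres and Sava-Huss \cite{BPS} extended this to graphs of bounded degree, where they found the critical moment $3$. We borrow two ideas from them. One is to bound an odometer by stopping an independent random walk and decomposing time dyadically. The other is to build counterexamples from trees of long pipes. Bou-Rabee and Panagiotis \cite{BP} compare the parking model with the divisible sandpile through a martingale whose variance is controlled by the odometer itself, and we use the same device in Section~\ref{sec:fix}. The corrector in Section~\ref{sec:comparison} is modelled on the perturbed test functions of homogenization theory \cite{Evans}.

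\subsection{Proof overview}

A vertex that receives about $n$ particles of each type ends up with about $\sqrt n$ unpaired ones. This suggests that $U(x)=m(x)/\dg_x$ behaves like the solution of
\begin{equation}\label{eq:pde}
-Lv+\sigma\sqrt v=p,
\end{equation}
where $L$ is the graph Laplacian and $\sigma$ is an explicit coefficient. Under \eqref{eq:pde}, $n$ pairs in $\Z^d$ spread over $n^{d/(d+2)}$ vertices, and on a line they cause $n^{5/3}$ firings in total. This explains both exponents.

The difficulty is that the fluctuations at a vertex are as large as the term $\sigma\sqrt v$, and that they depend on the odometer. In Section~\ref{sec:comparison} we cancel them, on graphs of bounded degree, by adding to $U$ a corrector evaluated at the level $U(x)$. The corrector creates errors where $U$ has a large gradient. A further term $\pm U^{9/10}$ absorbs these errors by concavity. As a result, $U$ lies between two solutions of \eqref{eq:pde}, up to an error with bounded moments. All our statements on activity, as well as Theorems~\ref{thm:transitive} and~\ref{thm:shape}, are then deduced by studying \eqref{eq:pde}.

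Theorem~\ref{thm:all}(i) needs a separate argument, since the degrees may be unbounded. We follow $U$ along a random walk and stop when $U$ falls below a small multiple of the squared time. The loss of pairs up to that time outweighs the terminal value. The fluctuations are at most a small multiple of $\max_x\E U(x)$, plus a constant, and this closes the estimate.

\section{Graphical representation and properties}\label{sec:graphical}

\paragraph{Notation.}
We write $x\sim y$ for adjacent vertices, $\dist$ for the graph distance, and $P$ for the transition operator of simple random walk. We set
\[
Lf(x):=\sum_{y\sim x}(f(y)-f(x)),\qquad \mathcal E(f):=\sum_{\{x,y\}\in E}(f(x)-f(y))^2,\qquad
\sigma_x^2:=\frac1\pi\sum_{y\sim x}\Bigl(1-\frac1{\dg_y}\Bigr).
\]
Every vertex has a neighbor that is not a leaf, so $\sigma_x^2\ge1/(2\pi)$. The symbols $\Pw_x,\Ew_x$ refer to an auxiliary walk $X$ started at $x$ and independent of the system. A random field $Z\ge0$ has \emph{bounded moments} if $\sup_x\E Z(x)^k<\infty$ for all $k$. The constants $c,C>0$ may change from line to line.

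\subsection{Definitions and properties}

Each vertex $y$ has a list of oil instructions and a list of water instructions. All instructions are independent uniform neighbors of $y$, independent of $\eta$, and the $j$th firing of $y$ uses the $j$th entry of each list. For $q\in\{o,w\}$, let $N^q_{yx}(j)$ be the number of the first $j$ instructions of type $q$ at $y$ that point to $x$. Almost surely $N^q_{yx}(\infty)=\infty$ for all $y\sim x$.

Let $K\subset V$ be finite, and fire vertices of $K$ as long as one of them holds a pair. This procedure ends almost surely. By the Abelian property and monotonicity (\cite{BL}, \cite[Lemmas 2.1 and 2.2]{CST}), the number $m_K(x)$ of firings at $x$ does not depend on the order, and it is nondecreasing in $K$ and in $\eta$. Since no pair is left in $K$,
\begin{equation}\label{eq:fixed}
m_K(x)=\min_{q\in\{o,w\}}\Bigl(\eta^q(x)+\sum_{y\sim x}N^q_{yx}(m_K(y))\Bigr),\qquad x\in K.
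\end{equation}
For infinite $K$ we define $m_K$ as the supremum over finite subsets, and \eqref{eq:fixed} still holds.

If only the clocks in a finite set $K$ are used, the number of firings at $x$ up to time $t$ is nondecreasing in both $K$ and $t$. The dynamics on $G$ is the limit as $K\uparrow V$. For bounded degrees this is the usual construction. Exchanging the two monotone limits gives $m=m_V$. By \eqref{eq:fixed}, $m$ is finite everywhere or infinite everywhere.

\subsection{A semilinear equation}

In this subsection $G$ has bounded degree. We will often use the following \emph{comparison principle}. Let $K$ be finite and let each $h_x:\R\to\R$ be nondecreasing. If $-Lf+h(f)\le-Lg+h(g)$ in $K$ and $f\le g$ off $K$, then $f\le g$ everywhere. Indeed, $f-g$ is subharmonic on the finite set where it is positive.

For $\theta>0$, $f\ge0$ and finite $K$, let $v^\theta_K[f]\geq 0$ be the solution of
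\[
-Lv+\theta\sigma\sqrt v=f\ \text{ in }K,\qquad v=0\ \text{ off }K.
\]
It is unique by comparison. It exists because the iteration
\begin{equation}\label{eq:iter}
v_0=0,\qquad \dg_xv_{k+1}(x)+\theta\sigma_x\sqrt{v_{k+1}(x)}=f(x)+\sum_{y\sim x}v_k(y)\quad(x\in K)
\end{equation}
is increasing and bounded by the solution of the linear problem. The function $v^\theta_K[f]$ is nondecreasing in $K$ and $f$, and we define it for infinite $K$ as a supremum. We omit $\theta$ when $\theta=1$, and $K$ when $K=V$. The function $v^\theta[f]$ is either infinite everywhere or a finite solution on all of $V$. Scaling, and comparison together with the subadditivity of the square root, give
\begin{equation}\label{eq:scaling}
v_K^\theta[f]=\theta^2v_K[f/\theta^2],\qquad v_K\Bigl[\sum_if_i\Bigr]\ge\sum_iv_K[f_i].
\end{equation}

\begin{Lemma}\label{lem:moments}
If $B$ has bounded moments, then so does $v^\theta[B]$, for every $\theta>0$.
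\end{Lemma}

\begin{proof}
Let $K$ be finite and $z=v^\theta_K[B]$. Choose $\delta>0$ so that $\theta\sigma_x/\dg_x\ge4\sqrt\delta$ for all $x$. Then $z-Pz\le B-4\sqrt{\delta z}$ in $K$. Stop a simple random walk at the first time $\tau$ with $z(X_\tau)\le\delta(\tau+1)^2$. Optional stopping and the bound $(\tau+1)^2\le1+3\sum_{n<\tau}(n+1)$ give
\[
z(x)\le\Ew_x\Bigl[\delta(\tau+1)^2+\sum_{n<\tau}\bigl(B(X_n)-4\delta(n+1)\bigr)\Bigr]\le\delta+\sum_{n\ge0}\frac{\Ew_xB(X_n)^3}{\delta^2(n+1)^2}.
\]
The right side does not depend on $K$, and it has bounded moments by Minkowski's inequality.
\end{proof}

\section{Diffusive fluctuations and comparison with the equation}\label{sec:comparison}

\begin{Theorem}\label{thm:comparison}
Let $G$ have bounded degree, and let the imbalances $D(x)$ be i.i.d.\ and independent of the instructions. For every $\eps\in(0,1)$ there is a field $Z$ with bounded moments, depending only on $D$ and the instructions, such that almost surely, for every $p:V\to\N$ and every $K\subset V$,
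\[
v_K[(1-\eps)p](x)-Z(x)\le\frac{m_K(x)}{\dg_x}\le v_K[(1+\eps)p](x)+Z(x),\qquad x\in V.
\]
Here $m_K$ is the odometer of the configuration $\eta^o=p+D_+$, $\eta^w=p+D_-$.
\end{Theorem}

Constants in this section may depend on the maximal degree $\bar\dg$ and on the law of $D$. Write $\br t=1+t$. The function $U=m_K/\dg$ takes values in $\Lambda:=\N/\bar\dg!$. For $t\in\Lambda$ put
\[
S^q_{yx}(t):=N^q_{yx}(\lfloor\dg_yt\rfloor)-t,\qquad F_x(t):=\min_q\Bigl(e^q(x)+\sum_{y\sim x}S^q_{yx}(t)\Bigr),
\]
where $e^o=D_+$ and $e^w=D_-$. For finite $K$, equation \eqref{eq:fixed} reads
\begin{equation}\label{eq:U}
-LU(x)=p(x)+\min_q\Bigl(e^q(x)+\sum_{y\sim x}S^q_{yx}(U(y))\Bigr),\qquad x\in K.
\end{equation}

One of $e^o(x),e^w(x)$ is zero. Hence $F_x(0)=0$ and $|F_x(t)-F_x(s)|\le\sum_{q,y}|S^q_{yx}(t)-S^q_{yx}(s)|$. The two sums in $F_x(t)$ are independent and asymptotically centered normal with variance $\pi\sigma_x^2t$. The minimum of two independent standard normal variables has mean $-1/\sqrt\pi$. So the central limit theorem and uniform integrability give
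\begin{equation}\label{eq:clt}
\bar F_x(t):=\E F_x(t)=-(\sigma_x+o(1))\sqrt t\qquad(t\to\infty).
\end{equation}
This is uniform in $x$, because there are finitely many possibilities for the degrees around $x$.

Let $\tilde F=F-\bar F$ and $a(t)=\br t^{-1/40}$. The \emph{corrector} is the function of $x$ given by
\[
\chi(t):=\sum_{n\ge0}(1+a(t))^{-n-1}P^n\bigl(\tilde F(t)/\dg\bigr).
\]
It satisfies $\chi(0)=0$ and $L\chi(t)=a(t)\,\dg\,\chi(t)-\tilde F(t)$. The next lemma controls it at all levels $t$ simultaneously, which will allow us to substitute $t=U(x)$.

\begin{Lemma}\label{lem:corrector}
There is a field $A\ge1$ with bounded moments such that, for all $y\sim x$ and $s,t\in\Lambda$,
\begin{align*}
\sum_q|S^q_{yx}(t)-S^q_{yx}(s)|+\sum_{z\in\{x,y\}}|\chi_z(t)-\chi_z(s)|&\le A(x)\br{s\vee t}^{1/20}|t-s|^{1/2},\\
a(t)\,\dg_x|\chi_x(t)|&\le A(x)\br t^{1/2-1/320}.
\end{align*}
\end{Lemma}

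\begin{proof}
Fix $k\geq 2$ and $s<t$ in $\Lambda$. Binomial moment bounds show that the increments of $S^q_{yx}$ and of $\tilde F_x$ over $[s,t]$ have $L^k$ norm at most $C_k(t-s)^{1/2}$. Since
\[
\sum_{n\ge0}\bigl|(1+a(t))^{-n-1}-(1+a(s))^{-n-1}\bigr|=\frac1{a(t)}-\frac1{a(s)}\le\br t^{1/40}\,\frac{t-s}{\br t},
\]
we obtain $\|\chi_z(t)-\chi_z(s)\|_k\le C_k\br t^{1/40}(t-s)^{1/2}$.

Next, with $a=a(t)$, we have $a\chi_x(t)=\sum_z\pi(z)\tilde F_z(t)/\dg_z$, where $\pi(z)=a\sum_n(1+a)^{-n-1}P^n(x,z)$ is a probability vector. On an infinite graph of bounded degree $P^n(x,z)\le C(n+1)^{-1/2}$; see \cite[Chapter 6]{LP}. Therefore $\sum_z\pi(z)^2\le\max_z\pi(z)\le C\sqrt a$. Split $V$ into $\bar\dg^2+1$ classes within which all distances are at least $3$. In each class the variables $\tilde F_z(t)$ are independent and centered. The Marcinkiewicz--Zygmund inequality gives
\[
\|a\chi_x(t)\|_k\le C_k\,a^{1/4}\br t^{1/2}=C_k\br t^{1/2-1/160}.
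\]
Let $A(x)\geq 1$ be the smallest number for which the inequalities of the lemma hold. Bounding the supremum over $s,t$ by a sum, we get $\E A(x)^k\le C_k\sum_{t\in\Lambda}\br t^{1-k/320}$, which is finite for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
We may assume that $K$ is finite and $\eps<1/3$. Let $\phi(t)=\br t^{9/10}-1$ and
\[
U^\pm(x):=U(x)-\chi_x(U(x))\pm\phi(U(x)).
\]
Both functions vanish off $K$. We show that $U^-$ is almost a subsolution and $U^+$ is almost a supersolution.

The concavity defect of $\phi$ satisfies
\[
\gamma(s,t):=\phi(t)+\phi'(t)(s-t)-\phi(s)\ge c\,(s-t)^2\br{s\vee t}^{-11/10}.
\]
Consequently, for every $b\ge1$,
\begin{equation}\label{eq:young}
b\,\br{s\vee t}^{1/20}|s-t|^{1/2}\le\gamma(s,t)+Cb^3\br t^{9/20}.
\end{equation}
Indeed, if $\br s\le2\br t$, Young's inequality bounds the left side by $\gamma+Cb^{4/3}\br t^{13/30}$. Otherwise $\gamma\ge c\br s^{9/10}$, and the left side is at most $b\br s^{11/20}\le\gamma+Cb^{18/7}$.

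Fix $x\in K$. Put $t=U(x)$, $\Gamma=\sum_{y\sim x}\gamma(U(y),t)$ and $H=\sum_{y\sim x}\br{U(y)\vee t}^{1/20}|U(y)-t|^{1/2}$. By \eqref{eq:U} and Lemma~\ref{lem:corrector}, there are $E_1,E_2$ with $|E_1|,|E_2|\le A(x)H$ such that
\begin{align*}
-LU(x)&=p(x)+F_x(t)+E_1,\\
\sum_{y\sim x}\bigl(\chi_y(U(y))-\chi_x(t)\bigr)&=a(t)\dg_x\chi_x(t)-\tilde F_x(t)+E_2,\\
L(\phi\circ U)(x)&=\phi'(t)LU(x)-\Gamma.
\end{align*}
When these identities are combined, $\tilde F_x(t)$ cancels:
\[
-LU^\pm(x)=(1\pm\phi'(t))p(x)+\bar F_x(t)\pm\Gamma+E^\pm,
\]
where
\[
E^\pm=\pm\phi'(t)F_x(t)+a(t)\dg_x\chi_x(t)+(1\pm\phi'(t))E_1+E_2.
\]
Lemma~\ref{lem:corrector} with $s=0$ gives $|F_x(t)|+|\chi_x(t)|\le CA(x)\br t^{11/20}$. Also $0\le\phi'(t)\le\br t^{-1/10}$. Using \eqref{eq:young} with $b=3A(x)$, we find
\[
|E^\pm|\le\Gamma+CA(x)^3\br t^{1/2-1/320}.
\]
By \eqref{eq:clt} and Young's inequality, the field $B:=C_\eps A^{480}\geq 1$ satisfies $|U^\pm-U|\le\eps U+B$ and, in $K$,
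\[
-LU^-+(1-\eps)\sigma\sqrt U\le p+B,\qquad -LU^++(1+\eps)\sigma\sqrt U\ge p-B.
\]
Replacing $U$ by $U^\pm$ under the square roots gives
\[
-LU^-+(1-2\eps)\sigma\sqrt{(U^-)_+}\le p+C_1B,\qquad -LU^++(1+3\eps)\sigma\sqrt{(U^+)_+}\ge p-C_1B.
\]

It remains to remove the source $B$. Let $Y=v^\eps[C_2B]$ with $C_2=C_1+\sup_x\sigma_x$. By Lemma~\ref{lem:moments}, $Y$ has bounded moments. The function $g=v_K^{1-3\eps}[p]+Y$ satisfies $-Lg+(1-2\eps)\sigma\sqrt g\ge p+C_1B$ in $K$, so $U^-\le g$. Since $U^+\ge-B$, the function $h=U^++Y$ satisfies $\sqrt Y\le\sqrt{h_+}+\sqrt B$. Hence $-Lh+(1+4\eps)\sigma\sqrt{h_+}\ge p$ in $K$, and so $h\ge v_K^{1+4\eps}[p]$. Using $|U^\pm-U|\le\eps U+B$ and \eqref{eq:scaling}, we conclude that
\[
v_K[(1+4\eps)^{-2}p]-(Y+B)\le U\le v_K[(1-3\eps)^{-2}p]+2(Y+B).
\]
The fields $Y$ and $B$ depend on neither $p$ nor $K$. As $\eps$ is arbitrary, the theorem follows.
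\end{proof}

\section{Proof of Theorem \ref{thm:all}}

\subsection{Fixation}\label{sec:fix}

All constants in this subsection are absolute. By monotone convergence it suffices to bound $\E m_K(x)$ when $K$ is a ball and $\eta$ is bounded. (Replacing $\eta^q$ by $\eta^q\wedge n$ increases neither $p$ nor $|D|$.) Only the edges meeting $K$ affect $m_K$. We may therefore discard the rest of the graph and attach an infinite path to each vertex of the outer boundary of $K$. The walk defined below then does not explode.

Each oil performs a random walk until it stops or leaves $K$, so the total number of firings has finite mean. Put
\[
U=m_K/\dg,\qquad Q:=\max_x\E U(x)<\infty,\qquad W(x):=\sum_{y\sim x}2\Bigl(1-\frac1{\dg_y}\Bigr)U(y).
\]
We state two lemmas, deduce the theorem, and prove the lemmas afterwards. The first one quantifies the loss of pairs at a vertex whose neighbors fire often.

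\begin{Lemma}\label{lem:loss}
Given numbers $b(x)\ge r$, $x\in K$, there is a random field $M$, vanishing off $K$, such that
\[
-LU(x)\le p(x)+r+M(x)-\frac{b(x)}6\,\one\{|D(x)|\le r,\ W(x)\ge b(x)^2\},\qquad x\in K,
\]
and $\E\bigl(\sum_x\ell(x)M(x)\bigr)^2\le CQ\sum_x\ell(x)^2\dg_x$ for every deterministic $\ell:V\to\R$.
\end{Lemma}

Let $X$ be the continuous-time walk that jumps from $x$ to each neighbor at rate $\dg_x^{-1/2}$. Call a vertex \emph{crowded} if more than half of its neighbors are leaves. Let $\mathcal G$ be the random set of vertices that are not crowded and satisfy $|D(x)|\le r$.

\begin{Lemma}\label{lem:walk}
Let $\lambda(x)$ be the time spent by $X$ at $x$ during a given interval of length $T>0$. For every starting point $z$ and every integer $j\geq 1$,
\[
\Ew_z\Bigl(\sum_x\lambda(x)^2\Bigr)^j\le C_jT^{7j/4},\qquad \Ew_z\sum_x\frac{\lambda(x)^2}{\dg_x}\le CT^{3/2},\qquad \E\,\Pw_z\Bigl(\sum_{x\in\mathcal G}\lambda(x)<\frac T{40}\Bigr)\le CT^{-3}.
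\]
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:all}(i)]
Let $\sqrt\delta=1/5760$, $T_0=C_0(r+\E p)$ and $T_k=2^kT_0$, where $C_0\ge3/\delta$ will be chosen at the end. Start $X$ from $z\in K$ at time $T_0$. Call $[T_k,T_{k+1})$ \emph{block} $k$, and let $k(t)$ be the block containing $t$. Define
\[
\tau:=\inf\{t\ge T_0:U(X_t)\le\delta T_{k(t)}^2\},\qquad\kappa:=k(\tau).
\]
Given $U$, the time $\tau$ is bounded, and $X_t\in K$ for $t<\tau$. By Dynkin's formula,
\begin{equation}\label{eq:dynkin}
U(z)\le\Ew_z\Bigl[\delta T_\kappa^2+\int_{T_0}^\tau\frac{-LU}{\sqrt\dg}(X_t)\,dt\Bigr].
\end{equation}
In block $k$ we use Lemma~\ref{lem:loss} with $b(x)=\frac12T_k\sqrt{\delta\dg_x}\ge r$, and we call the resulting field $M_k$.

Say that $x$ is \emph{exposed} in block $k$ if at least $\dg_x/4$ of its neighbors satisfy $U\le\delta T_k^2$. If $x\in\mathcal G$ is not exposed, then at least $\dg_x/4$ of its neighbors are not leaves and satisfy $U>\delta T_k^2$, so $W(x)\ge b(x)^2$. Hence, in $K$,
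\[
\frac{-LU}{\sqrt\dg}\le\frac{p+r+M_k}{\sqrt\dg}-\frac{\sqrt\delta\,T_k}{12}\bigl(\one_{\mathcal G}-\one_{\text{exposed}}\bigr).
\]
While it sits at an exposed vertex, the walk is stopped at rate at least $1/4$. Therefore
\[
\frac{\sqrt\delta}{12}\,\Ew_z\int_{T_0}^\tau T_{k(t)}\one\{X_t\text{ exposed}\}\,dt\le\frac{\sqrt\delta}3\,\Ew_zT_\kappa\le\delta\,\Ew_zT_\kappa^2.
\]
Let $\gamma_k$ be the time spent in $\mathcal G$ during block $k$, and let
\[
Y_k:=\sup_{T_k\le t\le T_{k+1}}\int_{T_k}^t\frac{p+r+M_k}{\sqrt\dg}(X_s)\,ds.
\]
Both are defined for the unstopped walk. Inserting the above bounds in \eqref{eq:dynkin} gives
\[
U(z)\le\Ew_z\Bigl[2\delta T_\kappa^2+\sum_{k\le\kappa}Y_k-\sum_{k<\kappa}\frac{\sqrt\delta}{12}T_k\gamma_k\Bigr].
\]
Now use $Y_k\le\delta T_k^2+(Y_k-\delta T_k^2)_+$ and $\sum_{k\le\kappa}T_k^2=T_0^2+4\sum_{k<\kappa}T_k^2$. By our choice of $\delta$, we have $\frac{\sqrt\delta}{12}T_k\gamma_k\ge12\delta T_k^2$ when $\gamma_k\ge T_k/40$. So
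\begin{equation}\label{eq:blocks}
U(z)\le3\delta T_0^2+\sum_{k\ge0}\Ew_z\Bigl[(Y_k-\delta T_k^2)_++12\delta T_k^2\,\one\{\gamma_k<T_k/40\}\Bigr].
\end{equation}
The stopping time no longer appears. By Lemma~\ref{lem:walk}, the terms with indicators have total expectation at most $C$.

Fix $k$, write $T=T_k$, and let $\Xi(t)=\int_T^t(M_k/\sqrt\dg)(X_s)\,ds$. Conditioning on the walk, Lemmas~\ref{lem:loss} and~\ref{lem:walk} give $\E\Ew_z(\Xi(t)-\Xi(s))^2\le CQ|t-s|^{7/4}$. By dyadic chaining,
\[
\Bigl\|\sup_{T\le t\le2T}|\Xi(t)|\Bigr\|_2\le\sum_{i\ge0}\bigl(2^i\,CQ\,(2^{-i}T)^{7/4}\bigr)^{1/2}\le C\,(QT^{7/4})^{1/2}.
\]
Let $p'=p\,\one\{p\le T^{3/2}\}$, and let $\lambda$ denote the occupation times of block $k$. Then
\[
Y_k\le T(r+\E p)+\sum_x\lambda(x)(p-p')(x)+\sum_x\frac{\lambda(x)}{\sqrt{\dg_x}}\bigl(p'(x)-\E p'\bigr)+\sup_t|\Xi(t)|.
\]
The first term is at most $\delta T^2/3$. To each of the last two terms we apply $(y-s)_+\le y^2/s$ with $s=\delta T^2/3$. With Lemma~\ref{lem:walk} this gives
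\[
\E\Ew_z(Y_k-\delta T^2)_+\le T\,\E[p;\,p>T^{3/2}]+CT^{-1/2}\,\E[p^2;\,p\le T^{3/2}]+CQT^{-1/4}.
\]
Summed over $T=T_k$, each of the first two terms contributes at most $C\E p^{5/3}$. Taking expectations and the maximum over $z$ in \eqref{eq:blocks}, we get
\[
Q\le CT_0^2+C\E p^{5/3}+CQT_0^{-1/4}.
\]
For $C_0$ large the last term is at most $Q/2$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loss}]
Stabilize $K$ one firing at a time, following a fixed rule. Let $\mathcal F_n$ be generated by $\eta$ and the first $n$ firings. Let $J_n(x)$ be the number of particles received by $x$ in these firings, and let $D_n(x)$ be its current imbalance. The index $\infty$ denotes final values. The compensator of the number of arrivals of each type has final value $I(x)=\sum_{y\sim x}U(y)$.

We will construct $M(x)$ in the form $\sum_n(\xi_n(x)-\E[\xi_n(x)\mid\mathcal F_{n-1}])$, with $\xi$ adapted and $|\xi_n(x)|\le2(J_n(x)-J_{n-1}(x))$. A firing moves only two particles, so orthogonality and the Cauchy--Schwarz inequality then give
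\[
\E\Bigl(\sum_x\ell(x)M(x)\Bigr)^2\le\sum_n\E\Bigl(\sum_x\ell(x)\xi_n(x)\Bigr)^2\le8\sum_x\ell(x)^2\,\E J_\infty(x)\le16Q\sum_x\ell(x)^2\dg_x.
\]

Fix $x\in K$ and drop it from the notation. If $|D_0|>r$, let $\xi_n$ count the arrivals of the type that is initially in the minority. Then $-LU=m_K-I\le p+M$ by \eqref{eq:fixed}.

If $|D_0|\le r$, we write \eqref{eq:fixed} as
\[
-LU=p+\tfrac12(J_\infty-2I)+\tfrac12|D_0|-\tfrac12|D_\infty|,
\]
and bound $|D_\infty|$ from below as in the weak-type inequality for the martingale square function \cite{Bur}. The process $D_n$ is a martingale with steps in $\{0,\pm1\}$. A firing of $y\sim x$ adds $2\dg_y^{-1}(1-\dg_y^{-1})$ to its predictable quadratic variation $W_n$, so $W_\infty=W$. Let $\zeta\le\infty$ be the first $n$ with $|D_n|\ge b$ or $W_n\ge b^2$. Then $|D_\zeta|\le2b$. Put
\[
M'=(D_\zeta^2-D_0^2-W_\zeta)/b,\qquad M''=\operatorname{sgn}(D_\zeta)(D_\infty-D_\zeta).
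\]
These are compensated sums as above, with the factors $3$ and $1$ in place of $2$. We have $W_\zeta/b\le2|D_\zeta|-M'$ and $|D_\zeta|\le|D_\infty|-M''$. Hence
\[
b\,\one\{W\ge b^2\}\le|D_\zeta|+W_\zeta/b\le3|D_\infty|-3M''-M'.
\]
The lemma follows with $M=\frac12(J_\infty-2I)-\frac12M''-\frac16M'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
By the Markov property we may take the interval to be $[0,T]$. Fix $x$ and let
\[
g(y)=\dg_x^{-1/2}\,\Ew_y\int_0^\infty e^{-t/T}\one\{X_t=x\}\,dt.
\]
This function solves $(\sqrt\dg/T-L)g=\delta_x$. It follows that
\[
\sum_y\sqrt{\dg_y}\,g(y)=T,\qquad\mathcal E(g)\le g(x),\qquad\dg_xg(x)\le1+\sum_{y\sim x}g(y)\le1+T.
\]
By the energy bound and Cauchy--Schwarz, $g\ge g(x)/2$ within distance $g(x)/4$ of $x$. There are at least $g(x)/4$ such vertices, so $g(x)\le\sqrt{8T}$. Since $\Ew_x\lambda(x)\le e\sqrt{\dg_x}\,g(x)$, we obtain
\[
\Ew_x\lambda(x)\le C\sqrt{\dg_xT},\qquad\Ew_x\lambda(x)\le CT^{3/4}.
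\]
For the second bound we used $\dg_xg(x)^2\le(1+T)\sqrt{8T}$ if $T\ge1$, and $\lambda(x)\le T$ if $T<1$. The Markov property then gives $\Ew_x\lambda(x)^j\le j!\,(CT^{3/4})^j$. Now write $\lambda(x)^2=2\int_0^T\int_s^T\one\{X_s=X_t=x\}\,dt\,ds$ and apply the Markov property at time $s$. This proves the second estimate of the lemma and, with Jensen's inequality, the first.

For the third estimate we may assume that $T$ is large. From a crowded vertex the walk jumps to a leaf at rate at least $1/2$. It jumps out of a leaf at rate $1$, and leaves are not crowded. Suppose that it spends less than $T/10$ at vertices that are not crowded. By Poisson tail bounds, outside an event of probability $Ce^{-cT}$ it then enters a leaf at least $T/4$ times and exits a leaf at most $T/5$ times, which is impossible.

On the other hand, given a path that spends at least $T/10$ at such vertices, $\sum_{x\in\mathcal G}\lambda(x)$ is a weighted sum of independent indicators with mean at least $T/20$. It is smaller than $T/40$ with probability at most $CT^{-24}(\sum_x\lambda(x)^2)^{12}$. The first estimate with $j=12$ concludes the proof.
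\end{proof}

\subsection{Activity}

For $b\in\{4,16\}$ we define a tree $\mathcal T_b$ made of paths, called \emph{pipes}. The pipe of generation $0$ is a single edge from the root $\varnothing$ to a vertex $o$. From the lower end of each pipe of generation $i$ hang $b$ pipes of generation $i+1$, each of length $2^{i+1}$. A vertex other than $\varnothing$ belongs to the pipe containing the edge to its parent. Thus generation $i$ has $(2b)^i$ vertices. Let $K$ consist of all vertices except $\varnothing$.

\begin{Lemma}\label{lem:tree}
Let $x$ be a vertex of generation $k$. If $b=4$ and $n\ge C8^k$, or if $b=16$ and $n\ge C(k+1)^68^k$, then $v_K[n\delta_x](o)\ge c\,n\,(2/b)^k$.
\end{Lemma}

\begin{proof}
Let $g$ be the Green's function of $-L$ in $K$. All hitting probabilities below refer to simple random walk killed at $\varnothing$. Let $h(y)$ be the sum, over all depths larger than that of $y$, of the reciprocal of the number of vertices at that depth. Then $h$ is harmonic in $K$, and $h\asymp(2/b)^i$ in generation $i$. Hence the walk from $y$ hits an ancestor $z$ with probability $h(y)/h(z)$.

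Suppose that $z$ has generation $j$. Then $g(z,z)$ is at most the resistance from $z$ to infinity in its own subtree, which is $b^jh(z)\le C2^j$. If $z$ is the lower end of a pipe, then also $g(z,z)\ge2^j/(b+1)$.

Put $f=ng(x,\cdot)$ and $A=n(2/b)^k$, so that $f(o)\asymp A$. Say that $y\in K$ has \emph{type} $(j,s)$ if its last common ancestor with $x$ has generation $j$ and $y$ has generation $j+s$. At most $b^s2^{j+s}$ vertices have this type, and at most $b^s$ of them are lower ends. For $y$ of type $(j,s)$, the above estimates give
\[
f(y)\le CAb^j(2/b)^s,\qquad g(o,y)\le C(2/b)^{j+s}.
\]
If $y$ is a lower end, the walk from $o$ hits it with probability $g(o,y)/g(y,y)\le Cb^{-j-s}$.

Given integers $s_0,\dots,s_k\ge1$, let $\Omega$ be the set of vertices of type $(j,s)$ with $s\le s_j$, excluding the lower ends with $s=s_j$. It is finite and contains $o$ and $x$. Its outer boundary consists of $\varnothing$ and those lower ends. By comparison, $v:=v_\Omega[n\delta_x]\le f$. Representing $v$ through the Green's function of $\Omega$, and writing $\tau$ for the exit time of $\Omega$, we get
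\begin{align*}
v(o)&\ge f(o)-\Ew_of(X_\tau)-C\sum_{y\in\Omega}g(o,y)\sqrt{f(y)}\\
&\ge cA-CA\sum_{j\le k}2^{-s_j}-C\sqrt A\sum_{j\le k}4^{j+s_j}b^{-j/2}.
\end{align*}
Let $s_*$ be a large constant. Take $s_j=s_*+\lfloor(k-j)/4\rfloor$ if $b=4$, and $s_j=s_*+\lceil\log_2(k+1)\rceil$ if $b=16$. In both cases the middle term is at most $cA/2$. The last term is at most $C\sqrt A\,2^k$ in the first case, and at most $C\sqrt A\,(k+1)^3$ in the second. Under the assumption on $n$ it is at most $cA/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(iii)]
Take $\mathcal T_{16}$. If $\E p^\alpha=\infty$ for some $\alpha<5/3$, then
\[
\sum_k32^k\,\P\bigl(p\ge2C(k+1)^68^k\bigr)=\infty.
\]
By the Borel--Cantelli lemma, infinitely many vertices $x$ satisfy the assumption of Lemma~\ref{lem:tree} with $n=p(x)/2$. So $v[p/2](o)\ge c(k+1)^6$ for arbitrarily large $k$. By Theorem~\ref{thm:comparison}, $m(o)=\infty$.
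\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(ii)]
On $\mathcal T_4$, Theorem~\ref{thm:comparison}, \eqref{eq:scaling} and Lemma~\ref{lem:tree} give
\[
\E m_K(o)\ge c\sum_k4^k\,\E[p;\,p\ge C8^k]-C=\infty,
\]
because $\E p^{5/3}=\infty$. Let $H=\min_qN^q_{o\varnothing}(m_K(o))$ be the number of pairs delivered to the root. Since $\dg_o=5$, the variable $\sup_{j,q}(j/10-N^q_{o\varnothing}(j))$ has finite mean. Hence $\E H=\infty$.

Take an infinite path $z_0,z_1,\dots$, and for $j\ge1$ attach $n_j$ copies of $\mathcal T_4$ by identifying their roots with $z_j$. By \eqref{eq:fixed} and monotonicity,
\[
m(z_j)\ge H_1+\dots+H_{n_j},\qquad m(z_{j-1})\ge\min_qN^q_{z_jz_{j-1}}(m(z_j)),
\]
where the $H_i$ are independent copies of $H$.

Suppose that $n_1,\dots,n_{j-1}$ have been chosen. The degrees of $z_0,\dots,z_{j-1}$ are then fixed. So there is an integer $\ell\ge4j$ such that, outside an event of probability $1/j$, $m(z_{j-1})\ge\ell$ implies $m(z_0)\ge j$. Whatever the degree of $z_j$, Chebyshev's inequality shows that its first $2\ell\,\dg_{z_j}$ firings send at least $\ell$ particles of each type to $z_{j-1}$, outside an event of probability $4/\ell\le1/j$. By the law of large numbers we can choose $n_j$ so that
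\[
\P\bigl(H_1+\dots+H_{n_j}\ge2\ell(n_j+2)\bigr)\ge1-1/j.
\]
On the resulting tree $\P(m(z_0)\ge j)\ge1-3/j$ for all $j$.
\end{proof}

\section{Proof of Theorem \ref{thm:transitive}}

Here $G$ is vertex-transitive, so $\dg$ and $\sigma$ are constant and $P$ is symmetric. Constants may depend on $G$. Let $\lambda(s)$ be the infimum of $\mathcal E(f)/\sum_xf(x)^2$ over finitely supported $f\ne0$ with at most $s$ points in their support. We use the following classical facts.
\begin{itemize}
\item If $G$ is nonamenable, then $\lambda(\infty)>0$. In general $\lambda(s)\ge c/\varrho(2s)^2$. These follow from Cheeger's inequality and the isoperimetric inequality for transitive graphs \cite{SC,LP}.
\item If $G$ is amenable, then it is unimodular \cite{SW}. That is, $\sum_xF(x,o)=\sum_yF(o,y)$ for every $F\geq 0$ invariant under the diagonal action of the automorphisms \cite[Chapter 8]{LP}.
\item If $G$ has polynomial growth of degree $d$, then (\cite{HS}, \cite[Section 14]{Woess})
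\begin{equation}\label{eq:gauss}
P^t(x,y)\le Ct^{-d/2}\exp\bigl(-c\,\dist(x,y)^2/t\bigr),\qquad t\ge1.
\end{equation}
\end{itemize}
Again we state two lemmas and postpone their proofs. In the first we write
\[
[f]_{y,r}:=r^{-d}\sum_xe^{-\dist(x,y)/r}f(x).
\]

\begin{Lemma}\label{lem:descent}
Let $G$ have polynomial growth of degree $d$. There are an integer $j\ge2$ and $\delta\in(0,1)$ with the following property. Let $f\ge0$, let $K$ be finite, and let $v=v_K[f]$. For all $y\in V$ and all integers $r\ge1$,
\[
[v]_{y,jr}\le\delta(jr)^4\quad\text{and}\quad[f]_{y,jr}\le\delta^2(jr)^2\qquad\text{imply}\qquad[v]_{y,r}\le\delta r^4.
\]
\end{Lemma}

\begin{Lemma}\label{lem:volume}
Let $\Theta(n):=\sum_x\bigl(v[n\delta_x](o)\wedge1\bigr)$. For all large real $n$, we have $\Theta(n)\ge cn$ if $G$ is nonamenable, and $\Theta(n)\ge cn\lambda(\Theta(n))$ if $G$ is amenable.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
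By Theorem~\ref{thm:comparison}, the system fixates if $v[2p]$ is finite, and it is active if $v[p/2]$ is infinite.

Suppose that $\E p<\infty$. Run the iteration \eqref{eq:iter} on all of $V$, with $\theta=1$ and $f=2p$. By transitivity, $\E v_k(x)$ does not depend on $x$. It is finite and nondecreasing in $k$. Taking expectations in \eqref{eq:iter} gives $\sigma\E\sqrt{v_{k+1}(o)}\le2\E p$. So $\lim_kv_k$ is almost surely finite, and it dominates $v[2p]$.

Suppose next that $G$ has polynomial growth of degree $d$ and $\E p^{d/(d+2)}<\infty$. By the Marcinkiewicz--Zygmund strong law, $\sum_{B_r}p=o(r^{d+2})$ almost surely. Hence there is a random integer $r_0$ such that $[2p]_{o,r}\le\delta^2r^2$ for all $r\ge r_0$. For finite $K$, the function $v=v_K[2p]$ satisfies $[v]_{o,r}\le\delta r^4$ for all large $r$. Descending along the scales $j^ir_0$ with Lemma~\ref{lem:descent}, we get $v(o)\le\delta r_0^{d+4}$, uniformly in $K$. This proves all the statements on fixation.

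For activity, \eqref{eq:scaling} gives
\[
v[p/2](o)\ge\sum_x\bigl(v[\tfrac12p(x)\delta_x](o)\wedge1\bigr).
\]
The summands are independent and bounded, and their means add up to $\E\Theta(p/2)$. So the sum diverges almost surely if $\E\Theta(p/2)=\infty$. In case (i), $\lambda(s)\ge cs^{-2/d}$, and Lemma~\ref{lem:volume} gives $\Theta(n)\ge cn^{d/(d+2)}$ for large $n$. In case (ii) it gives $\Theta(n)\ge cn$. In case (iii), either $\Theta(n)\ge n$ or $\Theta(n)\ge cn/\varrho(2n)^2$. In each case the assumption implies $\E\Theta(p/2)=\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
Put $R=jr$, $T=R^2$, $\psi=e^{-\dist(\cdot,y)/R}$, $\alpha=R^{-4}[v]_{y,R}$ and $\beta=R^{-2}[f]_{y,R}$. Let $B$ be the ball of radius $R$ around $y$. By \eqref{eq:gauss}, $\Ew_xe^{\dist(x,X_t)/R}\le C$ for $t\le T$. Hence $c\psi\le P^t\psi\le C\psi$ for these $t$. Also $P^T(x,\cdot)\le CR^{-d}\psi$ for $x\in B$.

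The function $\varphi=T^{-2}\sum_{t<T}(T-t)P^t\psi$ is comparable to $\psi$, and
\[
(P-I)\varphi=T^{-2}\sum_{t=1}^TP^t\psi-\psi/T\le C\psi/T.
\]
The inequality $-Lv+\sigma\sqrt v\le f$ holds on all of $V$. Testing it against $\varphi$ gives
\[
\sum_B\sqrt v\le CR^{d+2}(\alpha+\beta).
\]
Iterating $v\le Pv+f$, we find
\begin{equation}\label{eq:smooth}
v\le P^Tv+u,\qquad u:=\sum_{t<T}P^tf.
\end{equation}
On $B$ we have $P^Tv\le CR^4\alpha$, and therefore $v\le CR^2\sqrt{\alpha v}+u$. Moreover $\sum_Bu\le CR^{d+4}\beta$. Consequently
\[
\sum_Bv\le CR^{d+4}\bigl(\sqrt\alpha\,(\alpha+\beta)+\beta\bigr).
\]
Since $e^{-\dist(\cdot,y)/r}\le\one_B+e^{1-j}\psi$, we arrive at
\[
r^{-4}[v]_{y,r}\le j^{d+4}\Bigl(C\sqrt\alpha\,(\alpha+\beta)+C\beta+e^{1-j}\alpha\Bigr).
\]
Choose $j$ with $j^{d+4}e^{1-j}\le1/2$, and then choose $\delta$ small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:volume}]
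Write $v^x=v[n\delta_x]$ and $\Theta=\Theta(n)$. For large $n$ we have $v^o(o)>1$, so $\Theta\ge1$. The maximum principle gives $v^x\le(n/\sigma)^2$. Hence, with $a=\sigma^2/n$, comparison gives $v^x\le n(a-L)^{-1}\delta_x$. In particular $\sum_xv^x(y)$ is finite, and by transitivity it does not depend on $y$. Summing over $x$ the equation for $v^x$ at $o$, we get
\[
\sigma\sum_x\sqrt{v^x(o)}=n.
\]
For $x\ne o$ the same equation gives $\sigma\sqrt{v^x(o)}\le\sum_{y\sim o}v^x(y)$. So $\sum_x(\sqrt{v^x(o)}\wedge1)\le C\Theta$.

To control the large values, let $N(t)=|\{x:v^x(o)>t\}|$. If $G$ is amenable, put $f=v^o$ and $\lambda=\lambda(\Theta)$. By unimodularity $N(t)=|\{f>t\}|$, and $|\{f>1\}|\le\Theta$. If $G$ is nonamenable, put $f=n(-L)^{-1}\delta_o\in\ell^2(V)$ and $\lambda=\lambda(\infty)$. Then $v^x(o)\le f(x)$ by comparison and the symmetry of the Green's function, so $N(t)\le|\{f>t\}|$.

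In both cases $-Lf\le n\delta_o$. For $t\ge1$, the finitely supported function $f_t=(f-t)_+\wedge t$ therefore satisfies
\[
\lambda t^2N(2t)\le\mathcal E(f_t)\le\sum_xf_t(x)(-Lf)(x)\le nt.
\]
Since also $N(t)\le\Theta$ for $t\ge1$,
\[
\frac n\sigma\le C\Theta+\int_1^\infty\frac{N(t)}{2\sqrt t}\,dt\le C\Theta+C\sqrt{\Theta n/\lambda}.
\]
As $\lambda\le\dg$, this implies $\Theta\ge cn\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:shape}}

For real $n\geq 1$, let $v_n=v[n\delta_0]$ on $\Z^d$, $R=n^{1/(d+2)}$ and $\Psi_n(\xi)=R^{-4}v_n(\lfloor R\xi\rfloor)$. We first study $\Psi_n$, then transfer the result to $m_n$, and finally exclude firings outside the ball.

\paragraph{Convergence of $\Psi_n$.}
The bound $[n\delta_0]_{y,r}\le\delta^2r^2$ holds for all $r$ if $|y|\ge CR$, and for all $y$ if $r\ge CR$. Apply Lemma~\ref{lem:descent} in finite volume and pass to the limit. This gives $v_n(y)\le\delta$ for $|y|\ge CR$, and $\sum_{|x|\le CR}v_n(x)\le CR^{d+4}$. Summing the equation gives $\sigma\sum_x\sqrt{v_n(x)}\le n$. So the region $|y|\ge CR$ contributes at most $Cn=o(R^{d+4})$ to $\sum v_n$.

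By \eqref{eq:smooth} and \eqref{eq:gauss},
\[
v_n(x)\le CR^4+n\sum_{t<\lceil R^2\rceil}P^t(0,x).
\]
For fixed $s\in(0,1)$ and large $n$, this implies $\int_{|\xi|\le s}\Psi_n\le Cs$. It also implies $v_n\le C_sR^4$, and hence $|Lv_n|\le C_sR^2$, on $\{|x|\ge sR\}$. By the interior difference estimate for the discrete Poisson equation, the differences of $v_n$ along edges in $\{|x|\ge2sR\}$ are at most $C_sR^3$.

Thus every sequence $n\to\infty$ has a subsequence along which $\Psi_n$ converges in $L^1$, and uniformly away from the origin. The limit $\Psi$ has compact support and is continuous off the origin. Summation by parts against a test function shows that $-\Delta\Psi+\sigma\sqrt\Psi=\delta_0$. If $d=1$ the convergence is uniform on $\R$, because $|v_n(x+1)-v_n(x)|\le n=R^3$.

If $\Psi'$ is another solution, Kato's inequality gives $\Delta|\Psi-\Psi'|\ge\sigma|\sqrt\Psi-\sqrt{\Psi'}|$. Testing against a function equal to $1$ near both supports yields $\Psi=\Psi'$. Hence $\Psi_n\to\Psi$, and $\Psi$ is radial. Being subharmonic off the origin and compactly supported, $\Psi$ is nonincreasing in $|\xi|$. So it is positive exactly on an open ball.

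\paragraph{The odometer and the inner bound.}
Theorem~\ref{thm:comparison} with $D\equiv0$ gives, for all $n$ simultaneously,
\begin{equation}\label{eq:sandwich}
v_{(1-\eps)n}-Z\le m_n/(2d)\le v_{(1+\eps)n}+Z.
\end{equation}
Almost surely $Z(x)\le|x|$ for all but finitely many $x$. Letting $n\to\infty$ and then $\eps\to0$ proves the stated convergence on bounded sets. The outer bound below extends it to unbounded ones.

In particular, for all large $n$, every $x$ with $r_dR/3\le|x|\le(1-\eps)r_dR$ fires; here we assume $\eps<1/2$. The function $m_n$ is nondecreasing in $n$, and $m_n(x)\to\infty$ for each fixed $x$ by \eqref{eq:fixed}. The inner bound follows.

\paragraph{The outer bound.}
Let $O=\{y:|y|\ge(1+2\eps)r_dR\}$ and $n'=(1+\eps)n$. Fix a small $s>0$, and let $r$ be the power of $j$ in $(sR/j,sR]$. By the $L^1$ convergence, uniformly over $y\in O$,
\[
[v_{n'}]_{y,r}\le r^{-d}R^{d+4}\bigl(Ce^{-c\eps/s}+o(1)\bigr)\le\delta r^4
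\]
if $s$ is small and $n$ is large. For small $s$ we also have $[n'\delta_0]_{y,r'}\le\delta^2r'^2$ for all $r'\le r$. Lemma~\ref{lem:descent} gives $v_{n'}\le\delta$ on $O$. By \eqref{eq:sandwich}, all moments of $m_n(y)$ are bounded, uniformly in $y\in O$ and in large $n$.

Let $h=\E m_n$, and let $y\in O$. In the notation of the proof of Lemma~\ref{lem:loss}, the number of firings at $y$ in a finite set containing $y$ equals $(J_\infty-|D_\infty|)/2$. If $y$ fires, then some neighbor of $y$ has fired. The first such firing makes the modulus of the imbalance at $y$ equal to $1$ with probability at least $c$. That modulus is a submartingale, so $\E|D_\infty|\ge c\,\P(y\text{ fires})$. Taking expectations, passing to infinite volume and using H\"older's inequality, we get for every $k\geq 1$
\[
Ph(y)\ge h(y)+c\,\P(m_n(y)\ge1)\ge h(y)\bigl(1+c_kh(y)^{1/k}\bigr),\qquad y\in O.
\]
Now let $|y|\ge(1+3\eps)r_dR$. Starting from $y$, move repeatedly to the neighbor where $h$ is largest. The path stays in $O$ for at least $c_\eps|y|$ steps, so
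\[
h(y)\bigl(1+c_kh(y)^{1/k}\bigr)^{c_\eps|y|}\le C.
\]
For large $n$ this forces $\P(m_n(y)\ge1)\le h(y)\le|y|^{-k/2}$. For large $k$ these probabilities are summable over all such $y$ and over $n$. The Borel--Cantelli lemma completes the proof. \qed

\begin{thebibliography}{CGHL17}

\bibitem[BL16]{BL} B.~Bond and L.~Levine, \emph{Abelian networks I. Foundations and examples}, SIAM J. Discrete Math. \textbf{30} (2016), 856--874.

\bibitem[BP26]{BP} A.~Bou-Rabee and C.~Panagiotis, \emph{Sharpness and critical scaling of parking}, arXiv:2609.02820.

\bibitem[BPS26]{BPS} A.~Bou-Rabee, Y.~Peres and E.~Sava-Huss, \emph{Divisible sandpiles via random walks in random scenery}, arXiv:2604.13968.

\bibitem[Bur66]{Bur} D.~L.~Burkholder, \emph{Martingale transforms}, Ann. Math. Statist. \textbf{37} (1966), 1494--1504.

\bibitem[CGHL17]{CGHL} E.~Candellero, S.~Ganguly, C.~Hoffman and L.~Levine, \emph{Oil and water: a two-type internal aggregation model}, Ann. Probab. \textbf{45} (2017), 4019--4070.

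\bibitem[CST21]{CST} E.~Candellero, A.~Stauffer and L.~Taggi, \emph{Abelian oil and water dynamics does not have an absorbing-state phase transition}, Trans. Amer. Math. Soc. \textbf{374} (2021), 2733--2752. Numbering refers to arXiv:1901.08425.

\bibitem[Eva89]{Evans} L.~C.~Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{111} (1989), 359--375.

\bibitem[HS93]{HS} W.~Hebisch and L.~Saloff-Coste, \emph{Gaussian estimates for Markov chains and random walks on groups}, Ann. Probab. \textbf{21} (1993), 673--709.

\bibitem[LMPU16]{LMPU} L.~Levine, M.~Murugan, Y.~Peres and B.~E.~Ugurcan, \emph{The divisible sandpile at critical density}, Ann. Henri Poincar\'e \textbf{17} (2016), 1677--1711.

\bibitem[LP16]{LP} R.~Lyons and Y.~Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem[RS12]{RS} L.~T.~Rolla and V.~Sidoravicius, \emph{Absorbing-state phase transition for driven-dissipative stochastic dynamics on $\Z$}, Invent. Math. \textbf{188} (2012), 127--150.

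\bibitem[Sal95]{SC} L.~Saloff-Coste, \emph{Isoperimetric inequalities and decay of iterated kernels for almost-transitive Markov chains}, Combin. Probab. Comput. \textbf{4} (1995), 419--442.

\bibitem[SW90]{SW} P.~M.~Soardi and W.~Woess, \emph{Amenability, unimodularity, and the spectral radius of random walks on infinite graphs}, Math. Z. \textbf{205} (1990), 471--486.

\bibitem[Woe00]{Woess} W.~Woess, \emph{Random Walks on Infinite Graphs and Groups}, Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
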